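\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{On odd superlinear equations without solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	In this paper we construct, in every dimension $N\geq 2$, smooth functions $f$ and $h$ such that
	\begin{align*}
		-\Delta u=f(x,u)+h(x)
	\end{align*}
	has no bounded solution in the unit ball, whatever its boundary values. The nonlinearity $f$ is odd and uniformly superlinear, it satisfies the strict Nehari monotonicity condition, and it grows more slowly than $|u|^{1+\varepsilon}$ for every $\varepsilon>0$. Consequently, every bounded domain carries a superlinear Dirichlet problem with infinitely many solutions, all of which are destroyed by a smooth forcing term. Hence the Ambrosetti--Rabinowitz condition, which the symmetric theory does not need, cannot be removed from the classical results on perturbation from symmetry, even if one asks for a single solution. Since the obstruction is local, it also occurs for logarithmic double phase operators that agree with the Laplacian on some ball.
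\end{abstract}

\maketitle

\section{Introduction}

A central question about superlinear elliptic equations is how many solutions they must have. For the Dirichlet Laplacian, Ambrosetti--Rabinowitz \cite{AR} found a positive and a negative solution, and Wang \cite{Wang} found a third one. The same number has since been reached for much more general operators. In particular, Arora--Crespo-Blanco--Winkert \cite{ACW} obtained two constant sign solutions and a sign-changing one for the logarithmic double phase operator $\mathcal{G}$, which is the derivative of
\begin{align}\label{Eq:LogEnergy}
	u\mapsto\int_\Omega\left(\frac{|\nabla u|^{p(x)}}{p(x)}+\mu(x)\frac{|\nabla u|^{q(x)}}{q(x)}\log(e+|\nabla u|)\right)\diff x.
\end{align}
Odd nonlinearities, on the other hand, give infinitely many solutions, see again \cite{AR}. It has long been asked whether this abundance comes from the symmetry or from the superlinear growth alone.

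The classical test for this question is the forced problem
\begin{align}\label{Eq:Problem}
	-\Delta u=f(x,u)+\lambda h(x)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{align}
where $\Omega\subseteq\R^N$ is a bounded domain, $\lambda\in\R$ and $f$ is odd in its second variable. It was studied by Bahri--Berestycki \cite{BB}, Struwe \cite{Struwe1}, Rabinowitz \cite{Rabinowitz}, Bahri--Lions \cite{BL} and Tanaka \cite{Tanaka}. These works rely on the Ambrosetti--Rabinowitz condition
\begin{align}\label{Eq:AR}
	0<\theta F(x,t)\leq f(x,t)t\quad\text{for large }|t|,\qquad F(x,t)=\int_0^tf(x,s)\diff s,
\end{align}
with some $\theta>2$. For instance, by \cite{Rabinowitz}, problem \eqref{Eq:Problem} has infinitely many solutions for every $h\in L^2(\Omega)$ if \eqref{Eq:AR} holds, $|f(x,t)|\leq C(1+|t|^{r-1})$ and
\begin{align}\label{Eq:Rabinowitz}
	\frac{2N-(N-2)r}{N(r-2)}>\frac{\theta}{\theta-1}.
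\end{align}
For $f=|t|^{r-2}t$ the range $2<r<(2N-2)/(N-2)$ is covered by \cite{BL}, and Bahri \cite{Bahri} treated all subcritical $r$ for generic $h$. More recent works on nonsymmetric problems under \eqref{Eq:AR} include Molle--Passaseo \cite{MP} and the preprint of Li--Li \cite{LL}. For superlinear ordinary differential equations no symmetry is required, see Struwe \cite{Struwe2}.

In the unforced problem, \eqref{Eq:AR} has turned out to be dispensable. It can be replaced by superlinearity together with the monotonicity of $f(x,t)/|t|$, and odd nonlinearities then still produce infinitely many solutions, see Liu--Wang \cite{LW} and Szulkin--Weth \cite{SW}. Monotonicity assumptions of this kind also underlie the Nehari manifold approach to double phase problems in Liu--Dai \cite{LD} and in \cite{ACW}. One would therefore expect \eqref{Eq:Problem} to be solvable under such assumptions, at least for slowly growing $f$, since \eqref{Eq:Rabinowitz} holds for all $r$ close to $2$.

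We show that this expectation is false in every dimension $N\geq2$ and in every domain. Our nonlinearity has the following properties:
\begin{enumerate}[label=\textnormal{(f$_{\arabic*}$)},ref=\textnormal{f$_{\arabic*}$}]
	\item\label{f1} $f\in C^\infty(\R^N\times\R)$ and $f(x,-t)=-f(x,t)$;
	\item\label{f2} for every $r\in(2,4]$ there is $C_r$ such that $|f(x,t)|\leq C_r|t|^{r-1}$ on $\R^N\times\R$;
	\item\label{f3} $f(x,t)/t\to+\infty$ as $|t|\to\infty$, uniformly in $x$;
	\item\label{f4} $t\mapsto f(x,t)/|t|$ is strictly increasing on $(-\infty,0)$ and on $(0,\infty)$.
\end{enumerate}
The main result, Theorem \ref{Th:Main}, provides such an $f$ and a smooth $h$ for which
\begin{align*}
	-\Delta u=f(x,u)+\lambda h(x),\qquad|\lambda|\geq1,
\end{align*}
\emph{has no bounded solution in the unit ball}. No boundary condition is involved. After rescaling the ball into $\Omega$, problem \eqref{Eq:Problem} has infinitely many solutions for $\lambda=0$ and none for $|\lambda|\geq1$, and no other boundary condition restores solvability. With the same $f$, the functions $h$ for which \eqref{Eq:Problem} is unsolvable for all large $|\lambda|$ are dense in $L^2(\Omega)$, see Theorem \ref{Th:Dirichlet}. The nonexistence passes to $\mathcal{G}$ whenever $p=2$ and $\mu=0$ on some ball, see Theorem \ref{Th:DoublePhase}. We know of no earlier example of an odd, superlinear and subcritical $f$ for which \eqref{Eq:Problem} is unsolvable. By \eqref{f2} and \cite{Rabinowitz}, our $f$ necessarily violates \eqref{Eq:AR}, so the Bahri--Lions conjecture for pure powers is not decided here.

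The idea is to use the Fredholm alternative infinitely many times. We place thin potential wells on concentric spheres that accumulate at the boundary of the ball. The $j$-th well is almost in resonance with the spherical harmonics of degree $64^j$, and $f$ agrees with this linear potential on a long range of large amplitudes. If $u$ is large on most of the $j$-th well, the forcing term excites the resonant mode so strongly that $u$ is large on most of the next well. This chain reaction is incompatible with boundedness. By unique continuation it starts as soon as $u$ is large in a smaller ball, and it tolerates any bounded change of the potential in that ball. This tolerance is what allows us to make $f$ superlinear. The wells have the classical profile of P\"oschl--Teller \cite{PT}. Their depths are tuned with the Poincar\'e--Miranda theorem, which serves a different purpose in \cite{ACW}.

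Section \ref{Sec:Prelim} collects facts on spherical harmonics and on the small values of holomorphic functions. In Section \ref{Sec:Potential} we build the potential. Section \ref{Sec:Apriori} turns the chain reaction into an a priori estimate, from which the nonexistence theorems are derived in Section \ref{Sec:Nonexistence}.

\section{Spherical harmonics and preliminaries}\label{Sec:Prelim}

Throughout, $N\geq2$, $B$ is the open unit ball of $\R^N$, $\Sph=\partial B$ and $\|\cdot\|$ is the norm of $L^2(\Sph)$. The letters $C,c$ denote positive constants that may change from line to line.

Let $\Y_n$ be the space of spherical harmonics of degree $n$, see Stein--Weiss \cite[Chapter IV]{StW}. The operator $A=-\Delta_{\Sph}+(N-2)^2/4$ acts on $\Y_n$ as multiplication by $\nu_n^2$, where $\nu_n=n+(N-2)/2$. On a great circle with arc length $\vartheta$, every $Y\in\Y_n$ is a trigonometric polynomial of degree at most $n$, and
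\begin{align}\label{Eq:Harmonics}
	\|Y\|_\infty\leq C(1+n)^N\|Y\|,\qquad|Y'(\vartheta)|\leq n\|Y\|_\infty,\qquad|Y(\vartheta+i\sigma)|\leq e^{n|\sigma|}\|Y\|_\infty.
\end{align}
We fix a pole and write $H_n\in\Y_n$ for the zonal harmonic with value $1$ there, so that $\|H_n\|_\infty=1$.

\begin{lemma}\label{Le:Zonal}
	There is $C_0=C_0(N)$ such that, for $n\geq2$ and $E\in\Y_n$ with $\|E\|\leq n^{-C_0}$,
	\begin{align*}
		\|H_n+E\|\geq n^{-C_0}\quad\text{and}\quad|\{\omega\in\Sph\colon|H_n+E|\leq\eta\}|\leq n^{C_0}\eta\quad\text{for all }\eta>0.
	\end{align*}
\end{lemma}

\begin{proof}
	As a function of the distance $\vartheta$ to the pole, $H=H_n$ solves the equation $H''+(N-2)\cot\vartheta\,H'+n(n+N-2)H=0$. Hence
	\begin{align*}
		(\sin\vartheta)^{2N-4}\left(H'^2+n(n+N-2)H^2\right)
	\end{align*}
	is nondecreasing on $(0,\pi/2]$. By \eqref{Eq:Harmonics}, $H\geq1/2$ for $\vartheta\leq1/(2n)$. Since $|H|$ is symmetric about $\pi/2$, we get $|H|+|H'|\geq cn^{2-N}$ on $[0,\pi]$.

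	If $C_0$ is large, \eqref{Eq:Harmonics} shows that $Y=H+E$ is at least $1/2$ at the pole and satisfies $|Y|+|Y'|\geq a:=cn^{2-N}/2$ along every meridian. The first fact and \eqref{Eq:Harmonics} give the lower bound for $\|Y\|$. On a meridian $Y$ has at most $2n+1$ intervals of monotonicity, so $\{|Y|\leq\eta\}$ has length at most $4(2n+1)\eta/a$ if $\eta\leq a/2$. We integrate over the meridians. For $\eta>a/2$ the assertion is trivial.
\end{proof}

The next statement is Cartan's estimate. It follows from Jensen's formula, Harnack's inequality and Cartan's lemma for polynomials, see Levin \cite[Lecture 11]{Levin}.

\begin{lemma}\label{Le:Cartan}
	Let $D\subseteq\C$ be an open disc or strip, $K\subseteq D$ compact and $I\subseteq D\cap\R$ a compact interval. Let $\Phi$ be holomorphic in $D$ with $\sup_D|\Phi|\leq b\leq e^Q\max_K|\Phi|$ for some $b>0$ and $Q\geq1$. Then
	\begin{align}\label{Eq:Cartan}
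		|\{\sigma\in I\colon|\Phi(\sigma)|\leq be^{-t}\}|\leq Ce^{-ct/Q}\quad\text{for all }t>0,
	\end{align}
	where $C,c$ depend only on $D,K,I$.
\end{lemma}

We need a variant in which $\Phi$ is only known modulo the kernel of a differential operator. We write $D_r$ for the disc of radius $r$ about $0$.

\begin{lemma}\label{Le:Ray}
	Let $\Pi=\partial^d+\sum_{i<d}a_i\partial^i$, where the $a_i$ are holomorphic in $D_1$ and bounded by $C_1$. Let $\Phi$ be holomorphic in $D_1$ with
	\begin{align*}
		\sup_{D_1}|\Pi\Phi|\leq b\leq e^Q\sup_{D_{1/4}}|\Pi\Phi|
	\end{align*}
	for some $b>0$ and $Q\geq1$. Then \eqref{Eq:Cartan} holds for $I=[-1/4,1/4]$, with constants depending only on $d$ and $C_1$.
\end{lemma}

\begin{proof}
	Let $a=\sup_{D_{1/2}}|\Phi|$. Cauchy's estimates give $b\leq Ce^Qa$ and $|\Phi^{(i)}(0)|\leq Ca$ for $i<d$. Gronwall's inequality along radii then yields $\sup_{D_1}|\Phi|\leq b':=C(a+b)$. Since $b\leq b'\leq Ce^Qa$, it remains to apply Lemma \ref{Le:Cartan} with $b'$.
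\end{proof}

We close the section with two classical results, for which we refer to H\"ormander \cite[Theorem 17.2.6]{Hormander} and Dinca--Mawhin \cite[Corollary 2.2.15]{DM}.

\begin{theorem}[Unique continuation]\label{Th:UCP}
	If a function $U$ of class $W^{2,2}_{\mathrm{loc}}$ satisfies $|\Delta U|\leq C|U|$ in a ball and vanishes on a nonempty open subset, then $U=0$.
\end{theorem}

\begin{theorem}[Poincar\'e--Miranda]\label{Th:PM}
	A continuous map from a product of $d$ compact intervals into $\R^d$ has a zero if, for each $i$, its $i$-th component is nonnegative on one of the two faces orthogonal to the $i$-th axis and nonpositive on the other.
\end{theorem}

\section{Radial potential and almost resonant modes}\label{Sec:Potential}

We use the coordinates $x=e^s\omega$ with $s<0$ and $\omega\in\Sph$. If $v=|x|^{(N-2)/2}u$, then
\begin{align}\label{Eq:Cylinder}
	-|x|^{(N+2)/2}\Delta u=-v_{ss}+Av.
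\end{align}
Let $M=1000$, $R=8M$ and
\begin{align*}
	s_k=-\frac1k,\quad I_k=[s_{k-1},s_{k+1}],\quad n_k=64^k,\quad\ell_k=\nu_{n_k},\quad\Lambda_k=\frac{\ell_k}{k^2}.
\end{align*}
Fix $\chi\in C_0^\infty(-1/4,1/4)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1/8,1/8]$, and put $\chi_k(s)=\chi(k^2(s-s_k))$. For parameters $\kappa_k\in[\ell_k-1/2,\ell_k+1/2]$ we define
\begin{align*}
	W(s)=\frac{1}{2\sinh^2s}+W_1(s),\qquad W_1(s)=\sum_{k>J}5\kappa_k^2\sech^2\big(4\kappa_k(s-s_k)\big)\chi_k(s).
\end{align*}
Here $J\geq R$ is a large integer depending only on $N$. The constants in this section depend only on $N$, and not on $J$ or the $\kappa_k$.

The function $\psi(s)=\sech^{1/4}(4\kappa s)$ solves $-\psi''+\kappa^2\psi=5\kappa^2\sech^2(4\kappa s)\psi$ and decays like $e^{-\kappa|s|}$. Moreover, the first term of $W$ is at most $k^2$ on $I_k$. Therefore, for $k>J$, the function $\phi_k(s)=\chi_k(s)\sech^{1/4}(4\kappa_k(s-s_k))$ satisfies
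\begin{align}\label{Eq:Quasimode}
	\int|-\phi_k''+(\kappa_k^2-W)\phi_k|\diff s\leq\frac{Ck^2}{\ell_k},\qquad\int(1+\ell_k|s-s_k|)\phi_k\diff s\leq\frac{C}{\ell_k}.
\end{align}
We study the equation
\begin{align}\label{Eq:ODE}
	-y''+(\nu^2-W)y=g,\qquad\nu\geq0,
\end{align}
for functions with values in a Euclidean space. The first lemma describes $y$ between two neighboring wells.

\begin{lemma}\label{Le:Gap}
	Let $k\geq J$ and let $y$ solve \eqref{Eq:ODE} on $[s_k,s_{k+1}]$. Then $y=\alpha\,y(s_k)+\beta\,y(s_{k+1})+z$, where $\alpha_0\leq\alpha\leq2\alpha_0$, $\beta_0\leq\beta\leq2\beta_0$ and
	\begin{align*}
		\alpha_0=\frac{\sinh\nu(s_{k+1}-s)}{\sinh\nu(s_{k+1}-s_k)},\quad\beta_0=\frac{\sinh\nu(s-s_k)}{\sinh\nu(s_{k+1}-s_k)},\quad|z|\leq\frac{C}{1+\nu}\int_{s_k}^{s_{k+1}}|g|\diff s,
	\end{align*}
	with the obvious meaning for $\nu=0$. In particular,
	\begin{align}\label{Eq:Gap}
		|y(s)|\leq2e^{-\nu(s-s_k)}|y(s_k)|+2e^{-\nu(s_{k+1}-s)}|y(s_{k+1})|+C\int_{s_k}^{s_{k+1}}|g|\diff s.
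	\end{align}
\end{lemma}

\begin{proof}
	Let $G$ be the Dirichlet Green function of $-\partial^2+\nu^2$ on the interval and let $d(\sigma)$ be the distance to its endpoints. Then $G(\sigma,\sigma)\leq\min\{d(\sigma),1/(2\nu)\}$. The quotient $G(s,\sigma)/G(\sigma,\sigma)$ equals $\beta_0(s)/\beta_0(\sigma)$ for $s\leq\sigma$ and $\alpha_0(s)/\alpha_0(\sigma)$ for $s\geq\sigma$. Hence $G(s,\sigma)\xi(\sigma)\leq d(\sigma)\xi(s)$ for $\xi\in\{1,\alpha_0,\beta_0\}$. Since $\int_0^\infty t\sech^2t\diff t=\log2$,
	\begin{align*}
		\int_{s_k}^{s_{k+1}}d(\sigma)W(\sigma)\diff\sigma\leq\frac58\log2+\frac{C}{k^2}\leq\frac12.
	\end{align*}
	Thus the positive operator $T\xi=\int G(\cdot,\sigma)W(\sigma)\xi(\sigma)\diff\sigma$ satisfies $T\xi\leq\xi/2$ for these three functions. Now solve $y=\alpha_0y(s_k)+\beta_0y(s_{k+1})+\int Gg+Ty$ by the Neumann series.
\end{proof}

Away from resonance, each well acts almost like a Dirichlet condition.

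\begin{lemma}\label{Le:ThreeTerm}
	Let $k>J$, $|\nu-\kappa_k|\geq1/2$ and let $y$ solve \eqref{Eq:ODE} on $I_k$. Then the numbers $t_i=|y(s_i)|$ satisfy
	\begin{align}\label{Eq:ThreeTerm}
		t_k\leq e^{-3k}\sum_\pm e^{-\nu|s_{k\pm1}-s_k|/2}\,t_{k\pm1}+a_k,\qquad a_k=C\int_{I_k}|g|\diff s.
	\end{align}
\end{lemma}

\begin{proof}
	Denote the sum by $\Sigma$ and the integral by $\Gamma$. The support of $\phi_k$ covers at most one third of each adjacent gap, so $|y|\leq C(t_k+\Sigma+\Gamma)$ on it by \eqref{Eq:Gap}. We test \eqref{Eq:ODE} with $\phi_k$. As $|\nu^2-\kappa_k^2|\geq(\nu+\ell_k)/4$, \eqref{Eq:Quasimode} gives
	\begin{align}\label{Eq:Tested}
		(\nu+\ell_k)\left|\int y\phi_k\diff s\right|\leq C\Gamma+\frac{Ck^2}{\ell_k}(t_k+\Sigma).
	\end{align}
	On the left we insert the representation of Lemma \ref{Le:Gap} on both sides of $s_k$. The coefficient of $y(s_k)$ is nonnegative, and both it and $\phi_k$ are at least $c$ for $|s-s_k|\leq1/(\nu+\ell_k)$. So this term contributes at least $ct_k$. With $\delta=|s_{k\pm1}-s_k|$, the coefficient of $y(s_{k\pm1})$ is at most
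	\begin{align*}
		C\delta^{-1}|s-s_k|(1+\nu\delta)e^{-2\nu\delta/3}
	\end{align*}
	on the support of $\phi_k$. Since $\nu+\ell_k\leq\ell_k(1+\nu\delta)$, these two terms contribute at most $Ck^2\Sigma/\ell_k$. Finally, $z$ contributes at most $C\Gamma$. For large $J$ we absorb $t_k$ from the right-hand side of \eqref{Eq:Tested} and use $Ck^2/\ell_k\leq e^{-3k}$.
\end{proof}

\begin{remark}\label{Re:Comparison}
	Let a bounded sequence $t_k$ satisfy the inequality in \eqref{Eq:ThreeTerm} for $k_0<k<k_1\leq\infty$, and let $\bar t_k\geq0$ satisfy the reverse inequality with the same $a_k$. If $t\leq\bar t$ at the finite endpoints, then $t\leq\bar t$ throughout, because $\sup(t-\bar t)^+\leq\frac12\sup(t-\bar t)^+$. For $a_k=0$ and any $i$, one may take positive multiples of $e^{-\nu|s_k-s_i|/2}$ and of $e^{-\nu|s_k-s_i|/2-k^2}$ as $\bar t_k$. For $a_k=e^{k^2}$ one may take $\bar t_k=2e^{k^2}$.
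\end{remark}

Note that $|\nu_n-\kappa_k|\geq1/2$ whenever $n\neq n_k$. For $n=n_k$ we now prescribe a very small distance from resonance.

\begin{proposition}\label{Prop:Modes}
	The parameters $\kappa_k$ can be chosen so that for every $i>J$ there is a continuous function $\Psi_i$ on $[s_J,0)$ with $\Psi_i(s_i)=1$ and the following properties:
	\begin{enumerate}[label=\textnormal{(\roman*)}]
		\item $-\Psi_i''+(\ell_i^2-W)\Psi_i=e^{-M\Lambda_i}\delta_{s_i}$, where $\delta_{s_i}$ is the Dirac mass;
		\item $|\Psi_i(s)|\leq4e^{-\ell_i|s-s_i|/2}\min\{1,e^{i^2-k^2}\}$ for $s\in[s_k,s_{k+1}]$ and $k\geq J$;
		\item $\int\chi_i\Psi_i\diff s\geq c/\ell_i$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Fix $K>J+1$ and set $\kappa_k=\ell_k$ for $k\geq K$. For $J<i<K$, let $\Psi_i$ solve \eqref{Eq:ODE} with $\nu=\ell_i$ and $g=0$ on $(s_J,s_i)$ and on $(s_i,s_K)$, with values $0,1,0$ at $s_J,s_i,s_K$. By Lemmas \ref{Le:Gap} and \ref{Le:ThreeTerm} and Remark \ref{Re:Comparison}, the corresponding problems with zero boundary values have only the trivial solution. So $\Psi_i$ exists and depends continuously on $(\kappa_k)_{J<k<K}$. The same three statements give (ii). On the support of $\chi_i$, Lemma \ref{Le:Gap} shows that $\Psi_i\geq ce^{-\ell_i|s-s_i|}-Ce^{-\Lambda_i/4}$. This yields (iii), and also $\int\phi_i\Psi_i\diff s\geq c/\ell_i$.

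	We have $-\Psi_i''+(\ell_i^2-W)\Psi_i=d_i\delta_{s_i}$ with $d_i=\Psi_i'(s_i-)-\Psi_i'(s_i+)$. Testing with $\phi_i$ and using \eqref{Eq:Quasimode}, we find
	\begin{align*}
		\left|d_i-(\ell_i^2-\kappa_i^2)\int\phi_i\Psi_i\diff s\right|\leq\frac{Ci^2}{\ell_i}.
	\end{align*}
	Hence $d_i\geq c$ if $\kappa_i=\ell_i-1/2$ and $d_i\leq-c$ if $\kappa_i=\ell_i+1/2$, whatever the other parameters are. By Theorem \ref{Th:PM} we can achieve $d_i=e^{-M\Lambda_i}$ for all $J<i<K$ at once.

	Now let $K\to\infty$. On each gap the functions $\Psi_i$ are bounded in $C^2$. Along a diagonal subsequence every $\kappa_k$ converges and every $\Psi_i$ converges in $C^1$ on each gap. Properties (i)--(iii) pass to the limit.
\end{proof}

From now on $J$ and the $\kappa_k$ are fixed.

\section{A priori estimate}\label{Sec:Apriori}

We first introduce a nonlinearity that is asymptotically linear at every point of $B$. For $x=e^s\omega\in B$ let
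\begin{align*}
	\tau(x)&=\exp\left(-2(1-|x|^2)^{-2}\right),\qquad V_1(x)=|x|^{-2}W_1(s),\\
	h_0(x)&=|x|^{-(N+2)/2}\sum_{k>J}e^{-k^2}\chi_k(s)H_{n_k}(\omega),
\end{align*}
extend these functions by zero outside $B$, and put
\begin{align}\label{Eq:f0}
	f_0(x,t)=t\log\frac{1+t^2}{1+\tau(x)t^2}+V_1(x)\frac{\tau(x)t^3}{1+\tau(x)t^2}.
\end{align}
For $s\in I_k$ we have $e^{-(k+3)^2/2}\leq\tau\leq e^{-(k-1)^2/2}$, while any fixed derivative of $V_1$, $\chi_k$ or $H_{n_k}$ is at most $e^{Ck}$. Hence $\tau$, $\tau V_1$ and $h_0$ are smooth on $\R^N$, and $\tau^aV_1$ is bounded for every $a>0$. Since $\tau<1$ and $\xi/(1+\xi)\leq\xi^a$ for $\xi\geq0$ and $0<a\leq1$, the function $f_0$ satisfies \eqref{f1}, \eqref{f2} and \eqref{f4}. In $B$, the potential $V=V_1-\log\tau$ satisfies $|x|^2V=W(s)$ and
\begin{align}\label{Eq:Defect}
	|f_0(x,t)|\leq V(x)|t|,\qquad|f_0(x,t)-V(x)t|\leq\frac{1+V_1(x)}{\tau(x)}\,\frac{|t|}{1+t^2}.
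\end{align}

Let $B_m=\{|x|<e^{s_m}\}$. In this section we work under the following assumption:
\begin{enumerate}[label=\textnormal{(H$_m$)},ref=\textnormal{H$_m$}]
	\item\label{Hm} $m\geq J$ is an integer, $|\lambda|\geq1$, and $u\in L^\infty(B)\cap W^{2,2}_{\mathrm{loc}}(B)$ satisfies
	\begin{align*}
		|\Delta u+f_0(x,u)+\lambda h_0|\leq m(|u|+|\lambda|)1_{B_m}\quad\text{a.e.\,in }B.
	\end{align*}
\end{enumerate}
Our aim is to bound
\begin{align*}
	S=|\lambda|+\sup_{B_{m+1}}|u|
\end{align*}
in terms of $m$. All constants, and the meaning of ``large'', may now depend on $N$ and $m$, but not on $u$ or $\lambda$.

For $s_m<s<0$ the function $v=|x|^{(N-2)/2}u$ is smooth and bounded. By \eqref{Eq:Cylinder} and \eqref{Eq:Defect},
\begin{align}\label{Eq:v}
	-v_{ss}+Av-Wv=g:=g^0+\lambda\sum_{k>J}e^{-k^2}\chi_kH_{n_k},
\end{align}
where
\begin{align}\label{Eq:g}
	|g^0|\leq e^{k^2}\min\{1,|v|^{-1}\}\quad\text{and}\quad\|g(s)\|\leq C|\lambda|e^{k^2}\qquad\text{for }s\in I_k,\ s>s_m.
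\end{align}
The projections $v_n,g_n$ of $v,g$ onto $\Y_n$ satisfy \eqref{Eq:ODE} with $\nu=\nu_n$. We set
\begin{align*}
	X_i=v_{n_i}(s_i)\in\Y_{n_i}\quad\text{for }i>m,\qquad\gamma=\frac{1}{4(m+1)}.
\end{align*}

\begin{lemma}\label{Le:Decomposition}
	Let \eqref{Hm} be satisfied. Then the following hold:
	\begin{enumerate}[label=\textnormal{(\roman*)}]
		\item $\left\|X_i-e^{M\Lambda_i}\int_{s_m}^0g_{n_i}\Psi_i\diff s\right\|\leq CSe^{-\gamma\ell_i}$ for all $i>m$;
		\item $\|v(s)\|\leq CS$ for $s_m\leq s\leq s_{m+2}$;
		\item for large $j$ and $s\in I_j$,
		\begin{align*}
			v(s)=\sum_{|i-j|\leq R}X_i\Psi_i(s)+\sum_{n\geq0}z_n(s),\qquad\|z_n(s)\|\leq CSe^{-\gamma n}+e_n,
		\end{align*}
		where $z_n(s)\in\Y_n$ and the numbers $e_n$ satisfy $(\sum_ne_n^2)^{1/2}\leq C|\lambda|e^{2j^2}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	For (i), we multiply the equation of $v_{n_i}$ by $\Psi_i$ and integrate by parts twice over $(s_m,s_k)$. Since $u$ is bounded, the first inequality in \eqref{Eq:Defect} shows that $\|v_{n_i}'(s_k)\|$ grows at most exponentially in $k$. By Proposition \ref{Prop:Modes}, $\Psi_i(s_k)$ and $\Psi_i'(s_k)$ are $O(e^{Ck-k^2})$. So the boundary terms at $s_k$ vanish as $k\to\infty$. We estimate the derivatives at $s_m$ through the equations on $[s_m,s_{m+1}]$, and find that the boundary terms at $s_m$ are at most
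	\begin{align*}
		CS\ell_i^2e^{-\ell_i(s_i-s_{m+1})/2}\leq CSe^{-\gamma\ell_i-M\Lambda_i}.
	\end{align*}
	Here we used $(s_i-s_{m+1})/2\to2\gamma$ and $\Lambda_i=o(\ell_i)$. This proves (i).

	By (i), \eqref{Eq:g} and Proposition \ref{Prop:Modes} (ii), $\|X_i\|\leq C|\lambda|e^{M\Lambda_i+i^2}+CSe^{-\gamma\ell_i}$. Therefore
	\begin{align}\label{Eq:FarModes}
		\|X_i\Psi_i(s)\|\leq C|\lambda|e^{-\Lambda_i}+CSe^{-\gamma\ell_i}\quad\text{if }|s-s_i|\geq4M/i^2.
	\end{align}
	For $s\leq s_{m+2}$ this restriction excludes only finitely many $i$, so
	\begin{align}\label{Eq:NearStart}
		\sum_{i>m}\|X_i\Psi_i(s)\|\leq CS\quad\text{for }s_m\leq s\leq s_{m+2}.
	\end{align}

	Let $y_n=v_n-X_i\Psi_i$ if $n=n_i$ with $i>m$, and $y_n=v_n$ otherwise. The numbers $t_{n,k}=\|y_n(s_k)\|$ satisfy \eqref{Eq:ThreeTerm} for all $k>m$. Indeed, Lemma \ref{Le:ThreeTerm} applies if $n\neq n_k$, and $t_{n_k,k}=0$. By \eqref{Eq:NearStart}, $t_{n,m}\leq C_2S$ for some constant $C_2$. Let $E_k$ be the $\ell^2$-norm with respect to $n$ of
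	\begin{align*}
		\left(t_{n,k}-C_2Se^{-\nu_n(s_k-s_m)/2}\right)^+.
	\end{align*}
	Then $E_m=0$. Remark \ref{Re:Comparison}, Minkowski's inequality and \eqref{Eq:g} give
	\begin{align*}
		E_k\leq e^{-3k}(E_{k-1}+E_{k+1})+C|\lambda|e^{k^2}\quad\text{for }k>m.
	\end{align*}
	The sequence $E_k$ is bounded, because $v$ and the $\|X_i\|$ are bounded and $|\Psi_i(s_k)|\leq4e^{-\Lambda_i/4}$ for $i\neq k$. Hence $E_k\leq C|\lambda|e^{k^2}$ by Remark \ref{Re:Comparison}. With \eqref{Eq:Gap} we obtain, for $j>m$ and $s\in I_j$,
	\begin{align}\label{Eq:yn}
		\|y_n(s)\|\leq CSe^{-\nu_n(s-s_m)/2}+e_n,\qquad\Big(\sum_ne_n^2\Big)^{1/2}\leq C|\lambda|e^{(j+1)^2}.
	\end{align}
	For $s\leq s_{m+1}$, (ii) follows from the definition of $S$, and otherwise from \eqref{Eq:NearStart} and \eqref{Eq:yn}. Finally, let $j$ be large and $s\in I_j$. Then $(s-s_m)/2\geq\gamma$, and $|s-s_i|\geq R/(2i^2)=4M/i^2$ whenever $i>m$ and $|i-j|>R$. So (iii) follows from \eqref{Eq:FarModes} and \eqref{Eq:yn}.
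\end{proof}

A solution that is large in $B_{m+1}$ has a large component of bounded degree.

\begin{lemma}\label{Le:LowMode}
	There is $c_0=c_0(N,m)>0$ such that, if \eqref{Hm} holds and $|\lambda|\leq c_0S$, then $\|v_n(s)\|\geq c_0S$ for some $n\leq1/c_0$ and some $s\in[s_m,s_{m+1}]$.
\end{lemma}

\begin{proof}
	Suppose that $u_k,\lambda_k,S_k$ violate the assertion with $c_0=1/k$. The functions $U_k=u_k/S_k$ are bounded in $L^2(B_{m+2})$ by Lemma \ref{Le:Decomposition} (ii), and $|\Delta U_k|\leq C(|U_k|+1/k)$ in this ball. By interior estimates, a subsequence converges locally uniformly and weakly in $W^{2,2}_{\mathrm{loc}}(B_{m+2})$ to some $U$ with $|\Delta U|\leq C|U|$ and $\sup_{B_{m+1}}|U|=1$. All spherical components of $U$ vanish on $B_{m+1}\setminus B_m$, which contradicts Theorem \ref{Th:UCP}.
\end{proof}

Assume now that $S$ is large and let $j_1$ be the least integer with $\ell_{j_1}\geq(\log S)^2$. Then $j_1$ is large as well, and
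\begin{align}\label{Eq:j1}
	8^{j_1-1}\leq\log S\leq\ell_j^{1/2}\quad\text{for all }j\geq j_1.
\end{align}

\begin{definition}
	An index $j\geq j_1$ is called excited if $X_j=a(H_{n_j}+E)$ with $a\in\R$, $|a|\geq e^{(M-1)\Lambda_j}$ and $E\in\Y_{n_j}$, $\|E\|\leq e^{-j^2}$.
\end{definition}

Let $\mathcal{U}_j=[s_j-j^3/\ell_j,s_j+j^3/\ell_j]$. We measure the part of the $j$-th well where $v$ fails to be large by
\begin{align*}
	\Theta_j=\left(\int_{\mathcal{U}_j}\int_{\Sph}\min\{1,|v|^{-2}\}\diff\omega\diff s\right)^{1/2}.
\end{align*}

\begin{lemma}\label{Le:Criterion}
	Let \eqref{Hm} be satisfied, let $S$ be large and $j\geq j_1$. If $\Theta_j\leq e^{-j^3}$ or $|\lambda|\geq e^{j^3}$, then $j$ is excited.
\end{lemma}

\begin{proof}
	By \eqref{Eq:g} and Proposition \ref{Prop:Modes} (ii), $\int_{s_m}^0\|g^0\||\Psi_j|\diff s\leq Ce^{j^2}(\Theta_j+e^{-j^3/2})$. Put
	\begin{align*}
		a=\lambda e^{M\Lambda_j-j^2}\int\chi_j\Psi_j\diff s,\quad\text{so that}\quad|a|\geq\frac{c|\lambda|}{\ell_j}e^{M\Lambda_j-j^2}\geq e^{(M-1)\Lambda_j}.
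	\end{align*}
	By \eqref{Eq:j1}, the right-hand side in Lemma \ref{Le:Decomposition} (i) is at most $1$ for $i=j$. Hence \eqref{Eq:v} gives
	\begin{align*}
		\|X_j/a-H_{n_j}\|\leq C|\lambda|^{-1}\ell_je^{2j^2}(\Theta_j+e^{-j^3/2}).
	\end{align*}
	Since $\Theta_j\leq C$ and $|\lambda|\geq1$, this is at most $e^{-j^2}$ in both cases.
\end{proof}

The resonant modes $X_i\Psi_i$ with $i$ close to $j$ may be much larger than the rest of $v$, and their angular shape is unknown. We remove them with a differential operator in $s$. Let $\rho=1/(10\ell_j)$ and let $\mathcal{D}_j$ be the complex $2\rho$-neighborhood of $\mathcal{U}_j$. Since $\chi_j=1$ on $\mathcal{D}_j\cap\R$, the function $W$ extends holomorphically to $\mathcal{D}_j$ with $|W|\leq C\ell_j^2$. Hence the solutions of \eqref{Eq:ODE} with $g=0$ extend holomorphically as well. For $\mathcal{I}\subseteq\{i\colon|i-j|\leq R\}$ we put
\begin{align*}
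	\Pi=\prod_{i\in\mathcal{I}}\rho^2(\partial_s^2+W-\ell_i^2).
\end{align*}

\begin{lemma}\label{Le:Activation}
	Let \eqref{Hm} be satisfied, let $S$ be large and $j\geq j_1$. Suppose that
	\begin{align*}
		v=P+\sum_{i\in\mathcal{I}}X_i\Psi_i+z\quad\text{on }\mathcal{U}_j\times\Sph,
	\end{align*}
	where $P(\cdot,\omega)$ is holomorphic in $\mathcal{D}_j$ and $\|z(s)\|\leq Z$ for some $Z\geq1$. Suppose also that for every $\sigma\in\mathcal{U}_j$ the inequalities
	\begin{align}\label{Eq:Activation}
		Ze^{j^{16}}\leq\sup_{\sigma+D_\rho}|\Pi P(\cdot,\omega)|\leq e^{j^{10}}\sup_{\sigma+D_{\rho/4}}|\Pi P(\cdot,\omega)|
	\end{align}
	hold for all $\omega$ outside a set of measure at most $e^{-j^4}$. Then $j$ is excited.
\end{lemma}

\begin{proof}
	We treat the two halves of $\mathcal{U}_j$ separately, because $\Psi_j$ has a corner at $s_j$. On either half, $\Phi=(v-z)(\cdot,\omega)$ is the restriction of a holomorphic function on $\mathcal{D}_j$ with $\Pi\Phi=\Pi P$. In the variable $(s-\sigma)/\rho$, the operator $\Pi$ has the form required in Lemma \ref{Le:Ray}, with $d\leq4R+2$ and $C_1$ independent of $j$. We apply that lemma with $Q=j^{10}$ and $t=j^{15}$. Whenever \eqref{Eq:Activation} holds, it gives $|\Phi|\geq2Ze^{j^4}$ on $[\sigma-\rho/4,\sigma+\rho/4]$, except on a set of length $C\rho e^{-cj^5}$.

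	For each $s$, Chebyshev's inequality shows that $|z|\leq Ze^{j^4}$ outside a set of measure $e^{-2j^4}$. We cover $\mathcal{U}_j$ by $Cj^3$ intervals as above and conclude that $|v|\geq e^{j^4}$ on $\mathcal{U}_j\times\Sph$, except on a set of measure $Ce^{-j^4}$. Thus $\Theta_j^2\leq Ce^{-j^4}$ and Lemma \ref{Le:Criterion} applies.
\end{proof}

The next two propositions start the chain reaction and keep it going.

\begin{proposition}\label{Prop:Start}
	Let \eqref{Hm} be satisfied and let $S$ be large. Then $j_1$ is excited.
\end{proposition}

\begin{proof}
	Write $j=j_1$. By Lemma \ref{Le:Criterion} we may assume $|\lambda|\leq e^{j^3}$. By \eqref{Eq:j1}, $S\geq e^{j^{17}}$. So Lemma \ref{Le:LowMode} applies and provides a degree $\bar n\leq C$.

	{\bf Claim:} $\|v_{\bar n}(s_j)\|+\|v_{\bar n}'(s_j)\|/\ell_j\geq Se^{-j^3}$.

	Let $\varrho(s)=\min_k|s-s_k|+1/\ell_j$. On $[s_m,s_j]$ we have $\nu_{\bar n}^2+W\leq C\varrho^{-2}$, and $\int_{s_m}^{s_j}\varrho^{-1}\diff s\leq Cj^2$. The Lipschitz function $\mathcal{E}=\|v_{\bar n}\|+\varrho\|v_{\bar n}'\|$ therefore satisfies $|\mathcal{E}'|\leq C\mathcal{E}/\varrho+\|g\|$. It is at least $c_0S$ somewhere in $[s_m,s_{m+1}]$. Gronwall's inequality gives $\mathcal{E}(s_j)\geq c_0Se^{-Cj^2}-C|\lambda|e^{j^2}$, and the Claim follows.

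	Let $\mathcal{I}=\{i\colon|i-j|\leq R\}$ and $n_*=\gamma^{-1}\log S$. For $n\leq n_*$, \eqref{Eq:j1} gives $\nu_n\leq\ell_{j-R}/2$, so $z_n=v_n$ in Lemma \ref{Le:Decomposition} (iii). For these $n$, let $P_n$ solve \eqref{Eq:ODE} with $\nu=\nu_n$, $g=0$ and the Cauchy data of $v_n$ at $s_j$. Set $P=\sum_{n\leq n_*}P_n$. Since $Se^{-\gamma n}\geq1$, Lemma \ref{Le:Decomposition} (iii) and the equation bound these Cauchy data by $Se^{Cj^3-\gamma n}$. By Gronwall's inequality,
	\begin{align}\label{Eq:Pn}
		\|P_n\|\leq Se^{Cj^3-\gamma n}\ \text{ in }\mathcal{D}_j,\qquad\|v_n-P_n\|\leq e^{Cj^3}\int_{\mathcal{U}_j}\|g_n\|\diff s\ \text{ on }\mathcal{U}_j.
	\end{align}
	The remainder is $z=\sum_{n\leq n_*}(v_n-P_n)+\sum_{n>n_*}z_n$. By orthogonality and the choice of $n_*$, it satisfies $\|z(s)\|\leq Z:=e^{j^4}$.

	It remains to check \eqref{Eq:Activation}. We have $\Pi P=\sum_{n\leq n_*}\pi_nP_n$, where $\pi_n=\prod_{i\in\mathcal{I}}\rho^2(\nu_n^2-\ell_i^2)$ and $c\leq|\pi_n|\leq C$. Hence $|\Pi P|\leq b:=Se^{j^4}$ on $\mathcal{D}_j\times\Sph$, by \eqref{Eq:Harmonics} and \eqref{Eq:Pn}. Fix $\sigma\in\mathcal{U}_j$. By the Claim and Gronwall's inequality, the Cauchy data of $P_{\bar n}$ at $\sigma$ have norm at least $Se^{-Cj^3}$. Since $\|P_{\bar n}''\|\leq C\rho^{-2}\|P_{\bar n}\|$, there is a real $\sigma'$ with $|\sigma'-\sigma|<\rho/4$ and $\|P_{\bar n}(\sigma')\|\geq Se^{-Cj^3}$. By orthogonality,
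	\begin{align*}
		|\Pi P(\sigma',\omega_0)|\geq be^{-2j^4}\quad\text{for some }\omega_0\in\Sph.
	\end{align*}
	On every great circle through $\omega_0$, the function $\Pi P(\sigma',\cdot)$ extends to the strip $|\operatorname{Im}\vartheta|<\gamma/2$ and is bounded there by $b$, again by \eqref{Eq:Harmonics} and \eqref{Eq:Pn}. We apply Lemma \ref{Le:Cartan} with $Q=2j^4$ and $t=j^{10}$ and integrate over the meridians issuing from $\omega_0$. This shows that $|\Pi P(\sigma',\omega)|\geq be^{-j^{10}}\geq Ze^{j^{16}}$ outside a set of measure $Ce^{-cj^6}$. Thus \eqref{Eq:Activation} holds and Lemma \ref{Le:Activation} finishes the proof.
\end{proof}

\begin{proposition}\label{Prop:Chain}
	Let \eqref{Hm} be satisfied, let $S$ be large and $j>j_1$. If $j-1$ is excited, then so is $j$.
\end{proposition}

\begin{proof}
	We use Lemma \ref{Le:Activation} with $P=X_{j-1}\Psi_{j-1}$, $\mathcal{I}=\{i\neq j-1\colon|i-j|\leq R\}$ and $z=\sum_nz_n$. By Lemma \ref{Le:Decomposition} (iii) and \eqref{Eq:j1}, $\|z(s)\|\leq CSe^{2j^2}\leq Z:=e^{\Lambda_j}$. Moreover, $\Pi P=\pi_*P$ for a number $\pi_*$ with $c\leq|\pi_*|\leq C$.

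	Let $\sigma\in\mathcal{U}_j$. The interval $[s_{j-1},\sigma]$ has length at most $4/(3j^2)$, and $|\ell_{j-1}^2-W|\leq9\ell_j^2$ on it. Since $\Psi_{j-1}(s_{j-1})=1$, Gronwall's inequality gives
	\begin{align*}
		|\Psi_{j-1}(\sigma)|+\frac{|\Psi_{j-1}'(\sigma)|}{3\ell_j}\geq e^{-4\Lambda_j}.
	\end{align*}
	By the estimates of Cauchy and Gronwall, the suprema of $|\Psi_{j-1}|$ over $\sigma+D_{\rho/4}$ and over $\sigma+D_\rho$ are both comparable to the left-hand side. This proves the second inequality in \eqref{Eq:Activation} for all $\omega$.

	Since $\Lambda_j\leq64\Lambda_{j-1}$, we have $(M-1)\Lambda_{j-1}\geq15\Lambda_j$. As $j-1$ is excited, Lemma \ref{Le:Zonal} with $\eta=e^{-\Lambda_j}$ shows that $|X_{j-1}|\geq e^{14\Lambda_j}$ outside a set of measure $e^{Cj-\Lambda_j}\leq e^{-j^4}$. Outside this set the middle term of \eqref{Eq:Activation} is at least $ce^{10\Lambda_j}\geq Ze^{j^{16}}$.
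\end{proof}

\begin{theorem}\label{Th:Apriori}
	For every $m\geq J$ there is $L_m\geq e^m$ such that \eqref{Hm} implies
	\begin{align*}
		|\lambda|+\sup_{B_m}|u|\leq L_m.
	\end{align*}
\end{theorem}

\begin{proof}
	If $S$ exceeds a constant depending only on $N$ and $m$, then every $j\geq j_1$ is excited by Propositions \ref{Prop:Start} and \ref{Prop:Chain}. By Lemma \ref{Le:Zonal}, $\|v(s_j)\|\geq\|X_j\|\geq e^{(M-1)\Lambda_j-Cj}\to\infty$. This contradicts the boundedness of $u$.
\end{proof}

\section{Nonexistence results}\label{Sec:Nonexistence}

We now make $f_0$ superlinear by adding terms that act on $B_m$ only at amplitudes above $L_m$. For $m\geq J$ choose $\xi_m\in C_0^\infty(B_m)$ with $0\leq\xi_m\leq1$ and $\xi_m=1$ on $B_{m-1}$. Let $\zeta\in C^\infty(\R)$ be even and nondecreasing on $[0,\infty)$, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. We define
\begin{align}\label{Eq:f}
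	f(x,t)=f_0(x,t)+t\sum_{m\geq J}\xi_m(x)\zeta(t/L_m),\qquad h=2L_Jh_0.
\end{align}

\begin{theorem}\label{Th:Main}
	Let $N\geq2$. The function $f$ satisfies \eqref{f1}--\eqref{f4} and equals $t\log(1+t^2)$ for $|x|\geq1$. The function $h\in C^\infty(\R^N)$ is supported in $\overline B$. Moreover, the following hold:
	\begin{enumerate}[label=\textnormal{(\roman*)}]
		\item for $|\lambda|\geq1$, the equation $-\Delta u=f(x,u)+\lambda h$ has no distributional solution $u\in L^\infty(B)$;
		\item if $\tilde h\in L^\infty(B)$ vanishes near $\partial B$, the same is true of $-\Delta u=f(x,u)+\lambda(h+\tilde h)$ for all large $|\lambda|$.
	\end{enumerate}
\end{theorem}

\begin{proof}	Since $L_m\geq e^m$, the sum in \eqref{Eq:f} is locally finite and at most $(\log|t|)^+$. It is even in $t$ and nondecreasing in $|t|$. So $f$ inherits \eqref{f1}, \eqref{f2} and \eqref{f4} from $f_0$. On each ball $B_k$ the sum tends to infinity uniformly as $|t|\to\infty$. Outside $B_k$ we have $\tau\leq e^{-k^2/2}$, so $f_0(x,t)/t\geq k^2/2-1$ for large $|t|$ by \eqref{Eq:f0}. As $k$ is arbitrary, \eqref{f3} follows.

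	{\bf Claim:} If $m_0\geq J$, $|\tilde h|\leq m_01_{B_{m_0}}$ and $|\lambda|>L_{m_0}$, then the equation $-\Delta u=f(x,u)+\lambda(h_0+\tilde h)$ has no solution in $L^\infty(B)$.

	Let $u$ be such a solution, so that $u\in W^{2,2}_{\mathrm{loc}}(B)$. Since $u$ is bounded, only finitely many $i\geq m_0$ satisfy $\sup_{B_i}|u|>L_i$. Let $m$ be the largest of them, and let $m=m_0$ if there is none. For $i>m$ we have $\xi_i\zeta(u/L_i)=0$ in $B$. The remaining terms of the sum in \eqref{Eq:f} add up to at most $m1_{B_m}$. Thus \eqref{Hm} holds, and Theorem \ref{Th:Apriori} gives $|\lambda|+\sup_{B_m}|u|\leq L_m$. This contradicts either $\sup_{B_m}|u|>L_m$ or $|\lambda|>L_{m_0}$, and the Claim is proved.

	Since $h=2L_Jh_0$, the Claim yields (ii). With $m_0=J$ and $\tilde h=0$ it yields (i).
\end{proof}

Given any ball with center $x_0$ and radius $d$, we transfer the theorem to it by passing to
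\begin{align}\label{Eq:Rescale}
	d^{-2}f\big((x-x_0)/d,t\big)\quad\text{and}\quad d^{-2}h\big((x-x_0)/d\big).
\end{align}
This preserves \eqref{f1}--\eqref{f4} and leads to our result on problem \eqref{Eq:Problem}.

\begin{theorem}\label{Th:Dirichlet}
	Let $\Omega\subseteq\R^N$, $N\geq2$, be a bounded domain. There exist $f$ satisfying \eqref{f1}--\eqref{f4} and $h\in C_0^\infty(\Omega)$ such that the following hold:
	\begin{enumerate}[label=\textnormal{(\roman*)}]
		\item for $\lambda=0$, problem \eqref{Eq:Problem} has infinitely many weak solutions;
		\item for $|\lambda|\geq1$, the equation in \eqref{Eq:Problem} has no weak solution in $W^{1,2}_{\mathrm{loc}}(\Omega)$;
		\item the functions $\hat h\in L^\infty(\Omega)$ for which $-\Delta u=f(x,u)+\lambda\hat h$ has no weak solution in $W^{1,2}_{\mathrm{loc}}(\Omega)$ for all large $|\lambda|$ form a dense subset of $L^2(\Omega)$.
	\end{enumerate}
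\end{theorem}

\begin{proof}
	Take a ball $B'$ with closure in $\Omega$ and use \eqref{Eq:Rescale}. Szulkin--Weth \cite{SW} obtain infinitely many pairs of solutions if $f$ is continuous, odd and subcritical, \eqref{f4} holds, $f=o(t)$ at $0$ and $F/t^2\to\infty$ at infinity, both uniformly in $x$. These conditions follow from \eqref{f1}--\eqref{f4}, which proves (i).

	By \eqref{f2} with $r$ close to $2$ and the usual bootstrap, every weak solution in $W^{1,2}_{\mathrm{loc}}(\Omega)$ with a bounded forcing term is locally bounded, hence bounded on $B'$. So (ii) follows from Theorem \ref{Th:Main} (i). By Theorem \ref{Th:Main} (ii), the set in (iii) contains $\eta h+\tilde h$ for every $\eta>0$ and every $\tilde h\in L^\infty(\Omega)$ vanishing near $\partial B'$. These functions are dense in $L^2(\Omega)$.
\end{proof}

Finally we return to the operator $\mathcal{G}$ generated by \eqref{Eq:LogEnergy}. As in \cite{ACW}, let $\mathcal{H}_{\log}(x,t)=t^{p(x)}+\mu(x)t^{q(x)}\log(e+t)$, let $q_+=\max q$, and let $p_-^*$ be the Sobolev conjugate of $\min p$. We assume the following:
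\begin{enumerate}[label=\textnormal{(H)},ref=\textnormal{H}]
	\item\label{H} $\Omega$ is a bounded Lipschitz domain, $p,q\in C(\overline\Omega)$ satisfy $1<p\leq q\leq q_+<p_-^*$, the weight $\mu\in L^\infty(\Omega)$ is nonnegative, and $p=2$, $\mu=0$ on some ball $B''\subseteq\Omega$.
\end{enumerate}

\begin{theorem}\label{Th:DoublePhase}
	Let \eqref{H} be satisfied and $q_+<r<p_-^*$. There exist $h\in C_0^\infty(\Omega)$ and $f\in C^1(\overline\Omega\times\R)$, odd in $t$, with $|f(x,t)|\leq C(1+|t|^{r-1})$ and
	\begin{align*}
		\lim_{t\to0}\frac{F(x,t)}{|t|^{p(x)}}=0,\qquad\lim_{|t|\to\infty}\frac{F(x,t)}{\mathcal{H}_{\log}(x,|t|)}=+\infty
	\end{align*}
	uniformly for a.a.\,$x\in\Omega$, such that $\mathcal{G}u=f(x,u)+\lambda h$ has no weak solution in $W^{1,\mathcal{H}_{\log}}(\Omega)$ for $|\lambda|\geq1$.
\end{theorem}

\begin{proof}
	Let $\hat f,h$ be given by \eqref{Eq:Rescale} for a ball $B'$ with closure in $B''$. Choose $\xi\in C_0^\infty(B'')$ with $0\leq\xi\leq1$ and $\xi=1$ near $\overline{B'}$, and put $f=\xi\hat f+(1-\xi)|t|^{r-2}t$. The growth conditions follow from \eqref{f2}, \eqref{f3}, $r>q_+\geq2$ and $\mathcal{H}_{\log}(x,t)=t^2$ on $B''$. Near $\overline{B'}$ a weak solution is of class $W^{1,2}$ and solves $-\Delta u=\hat f(x,u)+\lambda h$. It is then bounded on $B'$, contrary to Theorem \ref{Th:Main}.
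\end{proof}

\begin{remark}
	Replacing $f,h$ by $\eta f(x,t/\eta),\eta h$ with $\eta>0$ preserves the conclusions of Theorem \ref{Th:Dirichlet}. So the pair can be chosen with $h$ arbitrarily small in any $C^k$-norm and supported in any prescribed ball. On the other hand, the construction needs $f$ to depend on $x$ and to grow slowly inside that ball. In particular, the nonlinearity of Theorem \ref{Th:DoublePhase} is superlinear with respect to $\mathcal{H}_{\log}$, but it does not satisfy the stronger condition $F/(|t|^{q_+}\log(e+|t|))\to\infty$ imposed in \cite{ACW}. We do not know whether \eqref{Eq:Problem} can be unsolvable for an odd, superlinear and subcritical $f$ that is independent of $x$, or for one that satisfies \eqref{Eq:AR}.
\end{remark}

\end{document}
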